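\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bs}{\mathbf s}

\begin{document}
\title{The Capacity of Polymer-Based Data Storage:\\ Mixtures and Short Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tandem mass spectrometer reports the compositions of polymer fragments, but not where the fragments came from. We determine how much information one readout can carry when $h$ binary strings of length $n$ are mixed and only fragments of length at most $r$ are seen. Let $N=hn$. The capacity is $(1-o(1))N$ bits if $N=o(r^2\log r)$, and $(1+o(1))\frac{r^2}{2}\log(N/r^{3/2})$ bits if $N=\omega(r^2\log r)$. Explicit codes with polynomial-time encoders and decoders attain both values. Thus complete readouts of mixtures allow rate one exactly when $h=o(n\log n)$, and a single string can be read at rate one exactly when $r=\omega(\sqrt{n/\log n})$. We extend these results to adversarial composition errors. We also show that there are codebooks of rate $1/2-o(1)$ in which any $o(n\log n)$ codestrings can be recovered from their mixture, and that no such codebook has rate above $2/3+o(1)$ once the size of the mixture grows.
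\end{abstract}

\section{Introduction}
A synthetic polymer built from two monomers of different masses records a binary string~\cite{al}. The string is read by tandem mass spectrometry (MS/MS): many copies of the molecule are broken and the pieces are weighed. Acharya, Das, Milenkovic, Orlitsky and Pan~\cite{acharya} modeled the readout as the multiset of compositions of all substrings, where the composition of a string is its number of $0$s and of $1$s. Pattabiraman, Gabrys and Milenkovic~\cite{pgm} introduced codes for this model. They showed that logarithmic redundancy suffices to reconstruct a string and to correct a constant number of errors. Further decoders and error models appear in~\cite{gupta,banerjee}.

These works spend a readout of about $n^2/2$ compositions on one string of $n$ bits. Since polymers are short, it is important to know how many can be read at once. Reconstruction of several strings from the union of their composition multisets was posed as an open problem in~\cite{pgm}. Subsequent work on mixtures has used a different readout, consisting of prefixes and suffixes only~\cite{gpm,yang,chen}. For that readout,~\cite{gpm} constructs codes of rate $1/h$ for mixtures of $h$ strings. In another direction, Ye and Elishco~\cite{ye} raised the problem of reconstructing one string from fragments of length at most $r$, and gave a code for $r$ linear in $n$.

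We keep the two idealizations of~\cite{acharya,pgm}: a mass determines a composition, and each fragment of an observable length is counted once. We ask three questions.

\textbf{Q1.} \emph{How many bits can one readout deliver from $h$ strings of length $n$, if fragments have length at most $r$?}

\textbf{Q2.} \emph{How does the answer change when compositions are corrupted?}

\textbf{Q3.} \emph{What is possible if the mixture is an arbitrary subset of a common codebook, rather than being written as a whole?}

We answer Q1 to first order outside the window $hn=\Theta(r^2\log r)$, and up to a constant factor inside it. For Q2, we locate the number of errors at which the rate drops from one to zero, up to a factor $r^{o(1)}$, and we extend the first-order formula for large mixtures. For Q3, we find the optimal rate up to a constant factor for all $h\le n^2$. To our knowledge, no codes of rate bounded away from zero were known in this model for a growing number of strings, or for $r=o(n)$.

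The readout is a sum of autocorrelations, so it is quadratic in the data. Our explicit codes make part of it linear by placing a known reference next to the data, as in holography~\cite{holo}. Different pieces of data receive different references, which makes the spectrometer carry out a coin-weighing scheme~\cite{lind,cantor}. The matching converse holds because autocorrelations of small sets have small Gaussian width. The codes for Q3 rest on an anti-concentration inequality in the style of Rao and Yehudayoff~\cite{ry}.

Section~\ref{sec:ps} states the results. Section~\ref{sec:codes} gives the explicit codes and Section~\ref{sec:upper} the converse. Errors are treated in Section~\ref{sec:err}, and arbitrary mixtures in Section~\ref{sec:mix}. Section~\ref{sec:open} lists what remains open.

\section{Problem Statement}\label{sec:ps}
Logarithms are to base two. We represent a string with $i$ ones and $j$ zeros by the monomial $x^iy^j$. For any integers $i,j$, this monomial has \emph{length} $i+j$ and \emph{height} $i-j$. A string is \emph{balanced} if its height is zero. For a Laurent polynomial $f$, write $\bar f=f(1/x,1/y)$.

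Let $P_\bs$ be the sum of the monomials of all prefixes of $\bs$, including the empty one. A substring is the difference of two prefixes. Hence the terms of positive length in $P_\bs\bar P_\bs$ list the substring compositions of $\bs$~\cite{acharya}.

A \textbf{pool} is a multiset of $h$ binary strings of length $n$, and $N=hn$ is its total length. For $r\le n$, the \textbf{spectrum} of a pool is the part of $\sum_\bs P_\bs\bar P_\bs$ with lengths $1,\dots,r$. We also view it as a vector in $\Z^d$, indexed by
\[
T_r=\{(i,j)\in\Z^2: i,j\ge0,\ 1\le i+j\le r\},\qquad d=|T_r|=r(r+3)/2.
\]

\begin{example}
For $r=2$, the pools $\{010,111\}$ and $\{011,110\}$ both have spectrum $4x+2y+2x^2+2xy$. For $r=3$ their spectra differ.
\end{example}

A \textbf{composition error} replaces one composition by another of the same length. All pools have the same number of fragments of each length. A set of pools therefore corrects $t$ errors if and only if their spectra have pairwise $\ell_1$-distance greater than $4t$. Let $A_t=A_t(h,n,r)$ be the largest size of such a set. We call $\log A_t$ the \emph{capacity} and $(\log A_t)/N\le1$ the \emph{optimal rate}. In particular, $A_0$ is the number of distinct spectra.

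In the first two theorems $r\to\infty$, and $h$, $n\ge r$ and $t$ may depend on $r$ in any way.

\begin{theorem}\label{thm:main}
The error-free capacity satisfies the following.
\begin{enumerate}
\item[(a)] If $N=o(r^2\log r)$, then $\log A_0=(1-o(1))N$.
\item[(b)] If $N=\omega(r^2\log r)$, then $\log A_0=(1+o(1))\,\dfrac{r^2}{2}\log\dfrac{N}{r^{3/2}}$.
\item[(c)] If $N=\Theta(r^2\log r)$, then the optimal rate is bounded away from $0$ and from $1$.
\end{enumerate}
All lower bounds are attained by explicit codes that can be encoded and decoded in time polynomial in $N$.
\end{theorem}

The rate in (b) tends to zero. Passing to subsequences gives the following thresholds.

\begin{corollary}
For $r=n$, the optimal rate tends to one if and only if $h=o(n\log n)$. For $h=1$, it tends to one if and only if $r=\omega(\sqrt{n/\log n})$.
\end{corollary}

\begin{theorem}\label{thm:err}
Fix $\epsilon>0$.
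\begin{enumerate}
\item[(a)] Let $N=o(r^2\log r)$. The optimal rate tends to one if $t\le r^{3/2-\epsilon}\sqrt N$, and to zero if $t\ge r^{3/2+\epsilon}\sqrt N$.
\item[(b)] Let $N=\omega(r^2\log r)$, $N\le r^{O(1)}$ and $t\le Nr^{1/2-\epsilon}$. Then
\[
\log A_t=(1+o(1))\,\frac{r^2}{2}\log\frac{N\sqrt r}{r^2+t}.
\]
\end{enumerate}
\end{theorem}

For Q3 we take $r=n\to\infty$. An \textbf{$h$-mixture code} is a subset of $\{0,1\}^n$ whose subsets of size at most $h$ have distinct spectra. This is the definition of~\cite{gpm}, with complete composition multisets in place of prefixes and suffixes. Let $R(h,n)$ be the largest rate $\frac1n\log|\mathcal C|$ of such a code $\mathcal C$.

\begin{theorem}\label{thm:mix}
The rate of mixture codes satisfies the following.
\begin{enumerate}
\item[(a)] If $h=o(n\log n)$, then $R(h,n)\ge 1/2-o(1)$.
\item[(b)] If $h\to\infty$, then $R(h,n)\le 2/3+o(1)$.
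\item[(c)] Uniformly for $1\le h\le n^2$, one has $R(h,n)=\Theta(\min\{1,(n\log n)/h\})$.
\end{enumerate}
\end{theorem}

\subsection{Technical Background}
For $\mu=1$, the next lemma is the coin-weighing theorem of Lindstr\"om~\cite{lind} and of Cantor and Mills~\cite{cantor}. The general case only repeats some columns. A proof is given in Appendix~\ref{app:coin}.

\begin{lemma}\label{lem:coin}
Let $k\ge2$ be a power of two, let $\mu\ge1$ be an integer, and put $F=\frac k2\log k+(\mu-1)(k-1)$. There are a binary $k\times F$ matrix $M$ with a zero row and a set $\cX\subseteq\{0,1\}^F$ with
\[
\log|\cX|=\frac k2\log k+(k-1)\log\frac{\mu+1}{2}
\]
such that $u\mapsto Mu\in\Z^k$ is injective on $\cX$. For $\mu=1$ we have $\cX=\{0,1\}^F$. One can construct $M$, index $\cX$ and recover $u$ from $Mu$ in time polynomial in $F$.
\end{lemma}

The \emph{Gaussian width} of a bounded set $\cK\subset\R^d$ is $w(\cK)=\E\sup_{z\in\cK}\langle g,z\rangle$, where $g$ is a standard Gaussian vector. It is additive under Minkowski sums, and is unchanged by negation and by taking convex hulls. We use three classical inequalities~\cite{pisier,versh}, in which $C$ is an absolute constant.
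\begin{itemize}
\item \emph{Dudley:} $w(\cK)\le C\int_0^{\infty}\sqrt{\log\mathcal N(\cK,u)}\,du$, where $\mathcal N(\cK,u)$ is the least number of Euclidean balls of radius $u$ that cover $\cK$.
\item \emph{Sudakov:} if the points of $\cK$ have pairwise Euclidean distance at least $u$, then $u\sqrt{\log|\cK|}\le Cw(\cK)$.
\item \emph{Urysohn:} if $\cK$ is compact and convex, then $\operatorname{vol}(\cK)^{1/d}\le Cw(\cK)/d$.
\end{itemize}

\section{Reconstruction Codes}\label{sec:codes}

\subsection{Codes of Rate One}\label{sec:one}
Let $b\ge2$ be even. Each string will contain $p=\lceil n/r\rceil$ \emph{frames}. The pool then has $F=hp$ frames, and $N/r\le F\le2N/r$. Let $M$ be any binary $k\times F$ matrix, where $bk=o(r)$.

A \emph{unit} is either $01\,1^{4b}$ (plain) or $10\,1^{4b}$ (switched). Both have monomial $v=x^{4b+1}y$, of height $4b$. Put $K=4k+1$, and let $\ell$ be the largest multiple of $b$ with $K(4b+2)+\ell\le n/p$. Frame $f$ consists of two parts.
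\begin{enumerate}
\item A \emph{ramp} of $K$ units. For $1\le i\le k$, the $2i$-th unit from the end is switched if $M_{i,f}=1$. All other units are plain.
\item A \emph{payload} of length $\ell$, which is any concatenation of balanced words of length $b$.
\end{enumerate}
Frames have length at most $r$. After its $p$ frames, a string is padded with $0101\cdots$. The payloads have total length $N(1-O(bk/r))$, and $\binom b{b/2}\ge2^b/(b+1)$. They therefore hold
\begin{equation}\label{eq:rate}
N\left(1-O\left(\frac{bk}{r}+\frac{\log b}{b}\right)\right)\ \text{bits}.
\end{equation}

Let $c$ range over the monomials with length in $[0,\ell)$ and height in $[-b/2,b/2]$. There are at most $br$ of them. Let $u_c\in\{0,1\}^F$ indicate the frames whose payload has a prefix with monomial $c$. The vectors $u_c$ determine all payloads.

\begin{lemma}\label{lem:linear}
The vectors $Mu_c$ can be computed from the spectrum in polynomial time. Moreover, two choices of payloads with spectra $S,S'$ satisfy
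\[
\sum_c\|M(u_c-u'_c)\|_1\le2b\,\|S-S'\|_1.
\]
\end{lemma}
\begin{proof}
Let $m_f$ be the monomial of the prefix that ends with the ramp of frame $f$. It does not depend on the payloads, and its height increases by $4bK$ from one frame of a string to the next. Let $D_f$ be the sum of the monomials of the payload prefixes of lengths $0,\dots,\ell-1$. In the last frame of a string, continue this sum to the end of the string. All heights in $D_f$ lie in $[-b/2,b/2]$.

Let $E_0$ be the sum of the monomials of the prefixes of a plain unit of lengths $0,\dots,4b+1$. Summing over the frames of a string $\bs$, we have $P_\bs=D+E+G$ with
\[
D=\sum_f m_fD_f,\qquad E=\sum_f m_fE_0\sum_{e=1}^Kv^{-e},\qquad G=(x-y)\sum_f m_f\sum_{i=1}^kM_{i,f}v^{-2i}.
\]
The decoder knows $E$ and $G$ for each string. By subtracting $\sum_\bs(E+G)(\bar E+\bar G)$, it obtains the terms of lengths $1,\dots,r$ of
\[
\Psi=\sum_\bs\left(D\bar D+D\bar E+\bar DE+D\bar G+\bar DG\right).
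\]

We sort the terms of $(1-v)\Psi$ by height. The factor $1-v$ makes the sums over $e$ telescope, to $v^{-K}-1$ in $E$ and to $v-v^{K+1}$ in $\bar E$. This gives three groups.
\begin{itemize}
\item Terms from $D\bar D$, $D\bar E$ and $\bar DE$ have height within $5b$ of a multiple of $4bK$.
\item Terms from $\bar DG$ have height within $b$ of $4be$, for some $e$ with $e\bmod K\in\{2k+1,\dots,4k\}$.
\item In $D\bar G$, payload $f'$ and switch $i$ of frame $f$ give heights within $b$ of $4be$, where $e=(f'-f)K+2i$ or $e=(f'-f)K+2i+1$.
\end{itemize}
Consequently, for $1\le i\le k$, the part of $(1-v)\Psi$ with height within $b$ of $8bi$ is exactly
\begin{equation}\label{eq:strip}
v^{2i}\,(x^{-1}-y^{-1})\sum_{f=1}^FM_{i,f}D_f .
\end{equation}
The coefficient of $c$ in the last sum is $(Mu_c)_i$. For $c$ of length $j<\ell$, the corresponding terms of~\eqref{eq:strip} involve $\Psi$ only at the lengths $e(4b+2)+j-1$ with $e\in\{2i-1,2i\}$. These lie in $[1,r]$, so the terms are known.

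Division by $x^{-1}-y^{-1}$ is done separately at each length, by forming at most $b$ partial sums. This proves the first claim. Multiplication by $1-v$ at most doubles an $\ell_1$-distance, and the division multiplies it by at most $b$. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $k\ge2$ be the least power of two with $\frac k2\log k\ge F$. Since $F=o(r\log r)$, we have $k=o(r)$. Let $M$ consist of $F$ columns of the matrix in Lemma~\ref{lem:coin} with $\mu=1$. Let $b$ be the largest even integer not exceeding $\min\{\sqrt{r/k},\log r\}$.

The rate in~\eqref{eq:rate} tends to one. The encoder writes balanced words by table lookup. The decoder finds each $Mu_c$ by Lemma~\ref{lem:linear}, and then each $u_c$ by Lemma~\ref{lem:coin}.
\end{proof}

\subsection{Codes for Large Pools}\label{sec:large}
To obtain the constant in Theorem~\ref{thm:main}(b), almost every coordinate of the spectrum must carry data. Take $k,\mu,F,M,\cX$ from Lemma~\ref{lem:coin}, and number the rows of $M$ from $0$.

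The vectors $(1,1)$ and $(2,1)$ form a basis of $\Z^2$. Hence $\Z^2$ is partitioned into the \emph{tiles}
\begin{equation}\label{eq:tile}
\{(\alpha+1,\beta+1)+a(1,1)+a'(2,1):0\le a,a'<k\},\qquad(\alpha+1,\beta+1)\in k\Z^2.
\end{equation}
Keep the tiles that satisfy $\alpha,\beta\ge0$ and $\alpha+\beta+5k\le r$ and that miss the diagonal $\{(i,i)\}$. They lie in $T_r$, and cover all its points except some within distance $O(k)$ of the boundary or the diagonal. Their number $g$ thus satisfies $gk^2=r^2/2-O(kr)$.

Write $[+1]=10$ and $[-1]=01$. Given a kept tile and $\xi,\eta\in\{\pm1\}^k$, a frame is now the word
\[
[\xi_{k-1}]\cdots[\xi_1][\xi_0]\ \ 1^\alpha0^\beta\ \ [\eta_0]1\,[\eta_1]1\cdots[\eta_{k-1}]1,
\]
padded with zeros to length $r$. The substring from the start of $[\xi_a]$ to the start of $[\eta_{a'}]$ has as its exponent vector the point indexed by $(a,a')$ in~\eqref{eq:tile}.

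If $n<3r$, each string has one slot for a frame, at its beginning. Otherwise it has $\lfloor n/(3r)\rfloor$ slots, each with its own $r$ zeros on either side. All remaining letters, including those in unused slots, are zeros. There are at least $N/(6r)$ slots, and we require
\begin{equation}\label{eq:slots}
2gF\le N/(6r).
\end{equation}
A message consists of $k$ vectors $u^0,\dots,u^{k-1}\in\cX$ for each kept tile. For each such tile and each column $f$ of $M$, put $\xi_a=2u^a_f-1$ and $\eta_{a'}=2M_{a',f}-1$. The encoder writes two frames in prescribed slots, one with signs $(\xi,\eta)$ and one with signs $(-\xi,-\eta)$.

\begin{lemma}\label{lem:tiles}
The message can be recovered from the spectrum in polynomial time.
\end{lemma}
\begin{proof}
A word $[\sigma]$ that follows a prefix with monomial $m$ affects just one term of $P_\bs$. That term is $m\frac{x+y}2+\sigma m\frac{x-y}2$. The spectrum is therefore a polynomial of degree at most two in the signs.

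Signs in different frames do not interact, because no fragment meets two frames. The two frames of a pair have identical surroundings up to distance $r$. Hence their linear terms cancel and their quadratic terms agree. Products of two $\eta$'s are known. After subtracting known terms, the spectrum is thus
\[
\tfrac12(x-y)(x^{-1}-y^{-1})(Z+Z'),
\]
where $Z'$ comes from products of two $\xi$'s and is supported on the diagonal, and $Z$ is supported on the kept tiles. At the point $(a,a')$ of a tile, the coefficient of $Z$ is
\[
\sum_f(2u^a_f-1)(2M_{a',f}-1)=4(Mu^a)_{a'}-2\sum_fu^a_f-2\sum_fM_{a',f}+F.
\]
Polynomial division gives these numbers. The zero row of $M$ gives $\sum_fu^a_f$, and the other rows then give $Mu^a$. Lemma~\ref{lem:coin} recovers $u^a$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(b) and (c)]
Write $N=\lambda r^2\log r$. In case (b), put $\delta=\max\{\lambda^{-1/2},1/\log r\}$, which tends to zero. Choose a power of two $k\in(\delta r/2,\delta r]$, and let
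\[
\mu=\lfloor N/(24gkr)\rfloor=\Theta(\delta N/r^2)=\omega(\log r).
\]
For large $r$ we have $F\le2k\mu$, so~\eqref{eq:slots} holds. The number of message bits is
\[
gk\log|\cX|\ge gk(k-1)\log\frac{\mu\sqrt k}{2}=(1-o(1))\frac{r^2}2\left(\log\frac N{r^{3/2}}-O(\log\log r)\right).
\]
This suffices because $N/r^{3/2}\ge\sqrt r$.

In case (c), use one tile, $\mu=1$, and $k=\Theta(r)$ with a sufficiently small constant. The $k\log k$ frames fit in the slots and hold $\frac{k^2}2\log k=\Omega(N)$ bits.
\end{proof}

\section{Upper Bounds}\label{sec:upper}
An average coordinate of the spectrum has size about $N/r$. Direct counting therefore gives only $\log A_0\le d\log O(N/r)$. The following lemma saves the missing factor of about $\sqrt r$ in each coordinate. Its covering argument is Maurey's empirical method, as used by Rudelson and Vershynin~\cite{rv} for Fourier measurements.

\begin{lemma}\label{lem:width}
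The set $\cS\subset\Z^d$ of all spectra has width $W=w(\cS)=O(N\sqrt r\log^2r)$.
\end{lemma}
\begin{proof}
For finite $X\subset\Z^2$ and $c\in T_r$, let $a_X(c)$ count the pairs $p,p'\in X$ with $p-p'=c$. Put
\[
\cK=\{a_X:X\subseteq\{0,\dots,2r-1\}^2,\ |X|\le2r\}.
\]
Cut the $n+1$ exponent vectors of $P_\bs$ into consecutive groups $X_1,\dots,X_J$ of size $r$, the last possibly smaller. Then $J\le2n/r$. With $X_{J+1}=\emptyset$, the spectrum of $\bs$ is $\sum_{j\le J}(a_{X_j\cup X_{j+1}}-a_{X_{j+1}})$. By translation invariance, each vector in this sum belongs to $\cK$. Hence $W\le(4N/r)\,w(\cK)$.

Let $\chi$ range over the $16r^2$ characters of $(\Z/4r\Z)^2$, and put $\hat X(\chi)=\sum_{p\in X}\chi(p)$. Differences within the sets defining $\cK$ remain distinct modulo $4r$. Parseval's identity gives
\begin{equation}\label{eq:pars}
\|a_X-a_{X'}\|_2^2\le\E_\chi\big(|\hat X|^2-|\hat X'|^2\big)^2\le\|\hat X-\hat X'\|_\infty^2\,\E_\chi\big(|\hat X|+|\hat X'|\big)^2\le8r\,\|\hat X-\hat X'\|_\infty^2 .
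\end{equation}

Let $0<\delta\le1$ and $X\ne\emptyset$. Draw $m=\lceil C\delta^{-2}\log r\rceil$ independent uniform points $p_i$ of $X$, with $C$ large. By Hoeffding's inequality and a union bound, some outcome makes $\frac{|X|}m\sum_i\chi(p_i)$ differ from $\hat X(\chi)$ by at most $\delta r$ for every $\chi$. Including the zero function for $X=\emptyset$, there are at most $(2r+1)(4r^2)^m$ such approximating functions. By~\eqref{eq:pars}, two sets with the same approximating function satisfy $\|a_X-a_{X'}\|_2\le6\delta r^{3/2}$. Thus
\[
\sqrt{\log\mathcal N(\cK,u)}=O\big(r^{3/2}(\log r)/u\big)\qquad\text{for }0<u\le6r^{3/2}.
\]
For larger $u$ one ball suffices, since $\|a_X\|_2^2\le|X|^3$. For $u\le1/3$ the covering number does not depend on $u$, since $\cK\subset\Z^d$. Dudley's inequality now gives $w(\cK)=O(r^{3/2}\log^2r)$.
\end{proof}

\begin{corollary}\label{cor:pack}
For an absolute constant $C$ and all $t\ge1$,
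\[
\log A_0\le d\log\big(C(1+W/d)\big),\qquad\log A_t\le d\log\big(C(\sqrt{\log r}+W/t)\big),\qquad\log A_t\le CdW^2/t^2.
\]
\end{corollary}
\begin{proof}
Unit cubes centered at distinct spectra have disjoint interiors. They lie in $\operatorname{conv}(\cS)+[-\frac12,\frac12]^d$, whose width is at most $W+d$. Urysohn's inequality gives the first bound.

For the second, use $\ell_1$-balls of radius $2t$ around the spectra of a code. Each has volume $(4t)^d/d!\ge(4t/d)^d$ and width $O(t\sqrt{\log r})$.

The third is Sudakov's inequality with $u=4t/\sqrt d$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(b) and (c)]
In case (b), Lemma~\ref{lem:width} and the first bound of Corollary~\ref{cor:pack} give
\[
\log A_0\le d\big(\log(N/r^{3/2})+O(\log\log r)\big).
\]

In case (c), fix a small $\tau>0$. Cut each string into blocks of length $\ell=\lfloor\tau r\rfloor$ and a shorter remainder. Call a block \emph{biased} if its height exceeds $\tau\ell$ in absolute value. By Hoeffding's inequality, the number of pools with more than $N/(8r)$ biased blocks is at most
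\[
2^N\,2^{N/\ell}\,\big(2e^{-\tau^2\ell/2}\big)^{N/(8r)}=2^{(1-\Omega(\tau^3))N}.
\]

The spectrum of any other pool has a short description. Give the positions of the biased blocks, using $o(N)$ bits. Give also the at most $2r$ letters around each one that are covered by fragments containing it, using at most $N/4$ bits in total. This determines every fragment that contains a biased block.

Every other fragment has absolute height at most $\tau r+2\ell\le3\tau r$. These fragments occupy $O(\tau r^2)$ coordinates, with multiplicities at most $N$. For small enough $\tau$, their multiplicities take $O(\tau r^2\log r)\le N/4$ bits. Hence $A_0\le2^{(1-\Omega(\tau^3))N}+2^{N/2+o(N)}$.
\end{proof}

\section{Error-Correcting Reconstruction Codes}\label{sec:err}
We first combine the construction of Section~\ref{sec:one} with a matrix that tolerates noisy weighings. Below, $H$ denotes the binary entropy function.

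\begin{proof}[Proof of Theorem~\ref{thm:err}(a)]
The third bound of Corollary~\ref{cor:pack} reads $\log A_t=O(N^2r^3(\log r)^4/t^2)$. This is $o(N)$ when $t\ge r^{3/2+\epsilon}\sqrt N$.

For the other direction, the number of frames in Section~\ref{sec:one} is $F=o(r\log r)$. We can thus choose $k=o(r)$ with $k\ge r/\log r$ and $F=o(k\log r)$. Choose an even $b\to\infty$ with $b\le\log r$ and $bk=o(r)$. Put $\gamma=(\log r)^{-2}$ and $\Delta=k\sqrt F\,r^{-\epsilon/2}$. We claim that some binary $k\times F$ matrix $M$ satisfies
\begin{equation}\label{eq:robust}
\|Mz\|_1>\Delta\quad\text{for all $z\in\{0,\pm1\}^F$ with at least $\gamma F$ nonzero entries.}
\end{equation}
Choose $M$ uniformly, and fix such a $z$. The entries of $Mz$ are independent shifted binomial variables. Each has largest atom at most $\pi=\min\{1/2,(\gamma F)^{-1/2}\}$. With $\theta=k/(10\Delta)$ and $r$ large,
\[
\E\, e^{-\theta|(Mz)_i|}\le\pi(1+2/\theta)\le\pi+r^{-\epsilon/3}.
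\]
Markov's inequality gives $\Pr(\|Mz\|_1\le\Delta)\le\big(e^{1/10}(\pi+r^{-\epsilon/3})\big)^k$. This is at most $0.6^k$ in all cases, and is $r^{-\Omega(k)}$ if $F>\sqrt r$. Whether $F\le\sqrt r$ or $F>\sqrt r$, it is $o(3^{-F})$. A union bound proves the claim.

Use this $M$. By~\eqref{eq:rate}, there are $2^{(1-o(1))N}$ choices of payloads. Suppose that two choices have spectra within distance $4t$. Since $t\le r^{2-\epsilon}\sqrt F$, Lemma~\ref{lem:linear} and~\eqref{eq:robust} show that $u_c$ and $u'_c$ differ in $\gamma F$ or more entries for at most $8bt/\Delta\le\gamma br$ values of $c$.

The arrays $(u_c)$ and $(u'_c)$ have at most $brF$ entries, and therefore differ in at most $2\gamma brF$ of them. Each choice is thus confusable with at most $2^{H(2\gamma)brF}=2^{o(N)}$ choices. Greedy selection gives a code of rate $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:err}(b)]
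Put $L=\log(N\sqrt r/(r^2+t))$. The hypotheses give $L=\Theta(\log r)$. Apply the first bound of Corollary~\ref{cor:pack} if $t\le r^2$, and the second otherwise. In both cases $\log A_t\le d(L+O(\log\log r))$.

An $\ell_1$-ball of radius $4t$ around a spectrum contains at most $2^d\binom{4t+d}d\le(2e(1+4t/d))^d$ integer points. Greedy selection and Theorem~\ref{thm:main}(b) give
\[
\log A_t\ge\log A_0-d\log(1+t/r^2)-O(d)=dL-o(r^2\log r).\qedhere
\]
\end{proof}

\section{Reconstruction Codes for Arbitrary Mixtures}\label{sec:mix}
References can no longer be assigned in advance, because the encoder does not know which strings will be mixed. We use random strings instead. A collision between two mixtures will force $\Theta(n^2)$ bilinear equations, and we show that these rarely hold together.

\subsection{Systems of Inner Products}
Fix finite sets $\cA,\cB\subset\R$ of size at least two, and $\epsilon>0$. Constants in this subsection depend only on these. Given signs $\sigma_1,\dots,\sigma_m\in\{\pm1\}$, write $\langle X,Y\rangle=\sum_l\sigma_lX_lY_l$.

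For $\cA=\cB=\{\pm1\}$, the next lemma is due to Rao and Yehudayoff~\cite{ry}. We need general alphabets of unequal sizes, and prove this version in Appendix~\ref{app:anti}.

\begin{lemma}\label{lem:anti}
Let $U\subseteq\cA^m$ and $V\subseteq\cB^m$ have sizes $|\cA|^{\alpha m}$ and $|\cB|^{\beta m}$, where $\alpha+\beta\ge1+\epsilon$. For every $c\in\R$, the fraction of pairs $(X,Y)\in U\times V$ with $\langle X,Y\rangle=c$ is $O(m^{-1/2})$.
\end{lemma}

We pass from one equation to many by the container method of Kleitman and Winston~\cite{kw}.

\begin{lemma}\label{lem:cont}
Suppose that $|\cA|=|\cB|^b$ for an integer $b$, and that $m$ is large. Let $X^1,\dots,X^k\in\cA^m$ and $Y^1,\dots,Y^{bk}\in\cB^m$ be independent and uniform. For all real $c_{ij}$,
\[
\Pr\big(\langle X^i,Y^j\rangle=c_{ij}\text{ for all }i,j\big)\le|\cA|^{-(1-\epsilon)km}\,2^{O(m^2/\log m)}.
\]
\end{lemma}
\begin{proof}
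Given the $X^i$, the conditions on the different $Y^j$ are independent. Call their probabilities $\pi_j$. H\"older's inequality gives $\E\prod_j\pi_j\le\max_j\E\pi_j^{bk}$. We may thus assume that all columns of $(c_{ij})$ are equal. The same argument for rows reduces to the case $c_{ij}=c$. Call $X$ and $Y$ \emph{partners} if $\langle X,Y\rangle=c$.

Fix a solution of the system, and put $\rho=m^{-1/5}$. Start with $U=\cA^m$ and $V=\cB^m$. While the size hypothesis of Lemma~\ref{lem:anti} holds, let $U'$ consist of the elements of $U$ with more than $\rho|V|$ partners in $V$. That lemma gives $|U'|\le\rho|U|$. Take one of the following steps.
\begin{itemize}
\item If all $X^i$ lie in $U'$, record this fact and replace $U$ by $U'$.
\item Otherwise, record the value of the first $X^i\notin U'$ and replace $V$ by its set of partners in $V$.
\end{itemize}
Throughout, $U$ contains all $X^i$ and $V$ contains all $Y^j$. Each step multiplies $|U||V|$ by at most $\rho$, so there are $O(m/\log m)$ steps.

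The record determines the final pair $(U,V)$, and has at most $1+|\cA|^m$ possible entries per step. Hence there are $2^{O(m^2/\log m)}$ final pairs. Each accounts for at most $|U|^k|V|^{bk}\le|\cA|^{(1+\epsilon)km}$ of the $|\cA|^{2km}$ tuples.
\end{proof}

\subsection{The Code Construction}
Fix a large even $b$, and put $k=\lfloor n/(2b^3+4b^2)\rfloor$. A random string consists of $k$ left blocks, then $bk$ right blocks, then zeros up to length $n$.
\begin{itemize}
\item A \emph{left block} is $b^2$ random balanced words of length $b$, followed by $(01)^{b^2/2}$.
\item A \emph{right block} is $b$ random balanced words of length $b$, followed by $1^{3b}$.
\end{itemize}
All choices are independent and uniform. Write $S(\bs)$ for the spectrum of $\bs$ with $r=n$.

\begin{lemma}\label{lem:atom}
For each $\epsilon\in(0,1/2)$ there are $b$ and $\delta>0$ such that the following holds for large $n$. If $\sqrt n\le m\le\delta n\log n$ and $\bs_1,\dots,\bs_m$ are independent random strings, then for all signs $\sigma_l$ and all $Z$,
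\[
\Pr\Big(\sum_l\sigma_lS(\bs_l)=Z\Big)\le2^{-(1/2-\epsilon)mn}.
\]
\end{lemma}
\begin{proof}
Let $v=(xy)^{(b^3+b^2)/2}$ and $z=(xy)^{b^2/2}x^{3b}$ be the monomials of a left and a right block. Then $P_{\bs_l}=G+D_l+E_l$, where $G$ is fixed and
\[
D_l=\sum_{i=1}^{k}v^{i-1}X^i_l,\qquad E_l=v^k\sum_{j=1}^{bk}z^{j-1}Y^j_l .
\]
Here $X^i_l$ and $Y^j_l$ are the sums of the monomials of the proper prefixes, including the empty one, of the random parts of the blocks. They are independent and uniform on sets of polynomials $\cA$ and $\cB$, with $|\cA|=|\cB|^b=\binom b{b/2}^{b^2}$.

Consider the four polynomials
\[
\sum_l\sigma_lD_l,\qquad\sum_l\sigma_lE_l,\qquad\sum_l\sigma_lD_l\bar D_l,\qquad\sum_l\sigma_lE_l\bar E_l.
\]
Each is supported on a fixed set of $O_b(n)$ monomials, and has integer coefficients of absolute value at most $m(n+1)$. Together they take $2^{O_b(n\log n)}$ values, over which we take a union bound.

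Their values and $Z$ determine $\sum_l\sigma_l(E_l\bar D_l+\bar E_lD_l)$. Its part of positive length is
\[
\sum_l\sigma_lE_l\bar D_l=\sum_{i,j}v^{k-i+1}z^{j-1}\sum_l\sigma_l\bar X^i_lY^j_l .
\]
Terms of $\bar X^i_lY^j_l$ have height in $[-b,b]$ and length in $(-b^3,b^2)$. The monomial $z$ has height $3b$, while $v$ has height zero and length $b^3+b^2$. So the height of a term identifies $j$, and its length then identifies $i$. It follows that every sum $\sum_l\sigma_l\bar X^i_lY^j_l$ is determined.

Substitute two fixed algebraically independent real numbers for $x$ and $y$. This is injective on integer Laurent polynomials. Lemma~\ref{lem:cont}, with $\epsilon/2$ in place of $\epsilon$, bounds the logarithm of the required probability by
\[
-(1-\epsilon/2)\,km\log|\cA|+O_{b,\epsilon}(m^2/\log m)+O_b(n\log n).
\]
Choose $b$ so that $k\log|\cA|\ge(1/2-\epsilon/4)n$ for large $n$. The first term is then at most $-(1/2-\epsilon/2)mn$. Since $m/\log m\le2\delta n$, the second is at most $\epsilon mn/4$ for small $\delta$. The third is $o(mn)$.
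\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(a) and (c)]
Put $m=\lfloor\delta n\log n\rfloor$. Let $\pi_j$ be the probability that two independent lists of $j$ random strings have the same total spectrum. We claim that for all $j\ge1$,
\[
\pi_j\le2^{-(1/2-\epsilon)n\min\{2j,m\}}.
\]
For $\sqrt n\le2j\le m$, this is Lemma~\ref{lem:atom}. For $2j>m$, condition on all but $m$ strings and apply the lemma. For $2j<\sqrt n$, concatenating independent collisions gives $\pi_j^a\le\pi_{aj}$, and we take $a=\lceil\sqrt n/(2j)\rceil$.

Draw $Q$ independent random strings, where
\[
Q=\left\lfloor\tfrac12\,2^{(1/2-\epsilon)n\min\{1,m/(2h)\}}\right\rfloor.
\]
Two index sets with equal spectra have equal sizes, and their common elements may be removed. The probability of a collision between index sets of size at most $h$ is therefore at most $\sum_{j\le h}Q^{2j}\pi_j\le\sum_{j\ge1}4^{-j}<1$. The case $j=1$ also ensures that the strings are distinct. So an $h$-mixture code of size $Q$ exists. This proves (a), and for $\epsilon=1/4$ it proves the lower bound in (c).

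Conversely, a code of size $Q\ge h$ satisfies $(Q/h)^h\le\binom Qh\le(hn+1)^d$. Hence every code has $\log Q\le\log h+O(n^2\log(hn)/h)$. For $h\le n^2$, this is $O(n^2(\log n)/h)$.
\end{proof}

\subsection{An Upper Bound on the Rate}
The last proof uses the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}. Splitting codestrings into two parts is also the approach to upper bounds in~\cite{gpm}.

\begin{proof}[Proof of Theorem~\ref{thm:mix}(b)]
The rate $R(h,n)$ is nonincreasing in $h$. It thus suffices to prove, for fixed $h=2j$ with $j\ge2$, that $R(h,n)\le2/3+O((\log j)/\sqrt j)+o(1)$.

Put $b=\lceil\sqrt j\rceil$ and $n_1=\lceil n/3\rceil$. Write each codestring as $uw$ with $|u|=n_1$, and cut $w$ into blocks of length $b$, the last possibly shorter. Keep a largest subcode on which $u$ and each block have fixed weights. This loses a factor of at most $(n+1)(b+1)^{\lceil n/b\rceil}$. The polynomials $P_w$ are now supported on a common set of at most $(b+1)n$ monomials.

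For $u\ne u'$, let $\Gamma$ be the set of $w$ for which both $uw$ and $u'w$ are in the subcode. Suppose that distinct $j$-subsets $I,I'\subseteq\Gamma$ satisfy $\sum_{w\in I}P_w=\sum_{w\in I'}P_w$. We have $P_{uw}=P_u+m(P_w-1)$, where the monomial $m$ is the same for $u$ and $u'$. Expanding $P\bar P$ shows that the distinct sets
\[
\{uw:w\in I\}\cup\{u'w:w\in I'\}\qquad\text{and}\qquad\{uw:w\in I'\}\cup\{u'w:w\in I\}
\]
have the same spectrum, a contradiction. Hence $\binom{|\Gamma|}j\le(j+1)^{(b+1)n}$, and so $|\Gamma|\le L:=j(j+1)^{(b+1)n/j}$.

Let $e_w$ count the strings of the subcode that end in $w$, and let $Q=\sum_we_w$. By the Cauchy--Schwarz inequality,
\[
Q^2/2^{n-n_1}-Q\le\sum_we_w(e_w-1)\le4^{n_1}L.
\]
Thus $Q=O(2^{2n/3}\sqrt L)$. Restoring the lost factor gives the bound.
\end{proof}

\section{Open Problems}\label{sec:open}
\begin{itemize}
\item We have not determined the limiting rate for $N=\lambda r^2\log r$ as a function of the constant $\lambda$.
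\item For $h\to\infty$ with $h=o(n\log n)$, the optimal rate of mixture codes is known only to lie between $1/2$ and $2/3$.
\item The codes in Theorems~\ref{thm:err} and~\ref{thm:mix} come from random and greedy choices. Efficiently decodable codes with the same parameters remain to be found.
\item Our codes use internal fragments and their multiplicities. The results do not cover readouts limited to prefixes and suffixes, or readouts that see only a small random sample of the fragments.
\end{itemize}

\appendices
\section{Proof of Lemma~\ref{lem:coin}}\label{app:coin}
Index the rows by the subsets $T$ of $\{1,\dots,\log k\}$. For each nonempty subset $I$ and each $1\le c\le2^{|I|-1}$, fix $c$ subsets of $I$ of odd size. Let $\phi_{I,c}(T)=1$ if $T\cap I$ is one of them, and $\phi_{I,c}(T)=0$ otherwise. Define
\[
L_I(\phi)=-\sum_{T\subseteq I}(-1)^{|T|}\phi(T).
\]
Then $L_I(\phi_{I,c})=c$. If $I\not\subseteq I'$, toggling an element of $I\setminus I'$ shows that $L_I(\phi_{I',c})=0$.

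For each $I$, the matrix $M$ has the $|I|-1$ columns $\phi_{I,c}$ with $c=1,2,4,\dots,2^{|I|-2}$, and $\mu$ copies of the column with $c=2^{|I|-1}$. The row $T=\emptyset$ is zero. Let $\cX$ consist of the selections of columns that use an initial segment of the $\mu$ copies, for each $I$.

There are $(\mu+1)2^{|I|-1}$ selections for $I$. They are indexed by the sum of their labels $c$, which determines them. The identity $\sum_I|I|=\frac k2\log k$ gives the stated values of $F$ and $|\cX|$.

To decode, process the sets $I$ in order of decreasing size. Applying $L_I$ to what remains of $Mu$ gives the label sum for $I$. Subtract the selected columns and continue. \qed

\section{Proof of Lemma~\ref{lem:anti}}\label{app:anti}
Put $\kappa=\log|\cA|/\log|\cB|$. Choose $\theta_0\in(0,1]$ with $\theta_0\operatorname{diam}(\cA)\operatorname{diam}(\cB)\le1$. Let $C_0\ge\kappa+1$ be a large constant. For $0<|\theta|\le\theta_0$, put $q=C_0/\theta^2$ and define $p$ by $q(1-1/p)=\kappa$. Then $1<p\le q$.

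For $f:\cB\to\mathbb C$ and $\xi\in\cA$, let $T_\theta f(\xi)=\sum_{\eta\in\cB}f(\eta)e^{\mathrm i\theta\xi\eta}$. With counting measure on both sets, we claim that
\begin{equation}\label{eq:hy}
\|T_\theta f\|_q^q\le|\cA|^{1+\epsilon/2}\,\|f\|_p^q .
\end{equation}
Normalize so that $\|f\|_1=1$, and let $H_f$ be the Shannon entropy of $|f|$. Jensen's inequality gives $\|f\|_p^q\ge2^{-\kappa H_f}$. If $H_f\le\frac\epsilon2\log|\cB|$, the right side of~\eqref{eq:hy} is at least $|\cA|$, and the claim follows from $|T_\theta f|\le1$.

Otherwise there are $\eta\ne\eta'$ with $|f(\eta)|,|f(\eta')|\ge\gamma$, for a constant $\gamma>0$. The angle between their two terms in $T_\theta f(\xi)$ is $\psi+\theta\xi(\eta-\eta')$, for some $\psi$ independent of $\xi$. For distinct $\xi$, these angles are $\Omega(|\theta|)$ apart on the circle. Hence all but at most one of them are $\Omega(|\theta|)$ away from zero. For those $\xi$ we have $|T_\theta f(\xi)|\le1-c_1\theta^2$, where $c_1>0$ does not depend on $C_0$.

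The left side of~\eqref{eq:hy} is thus at most $1+|\cA|e^{-c_1C_0}$. The right side is at least $|\cA|^{\epsilon/2}>1$, since $H_f\le\log|\cB|$. This proves~\eqref{eq:hy} for large $C_0$.

Because $p\le q$, Minkowski's inequality shows that $\ell_p\to\ell_q$ operator norms are submultiplicative under tensor products. Apply $\bigotimes_lT_{\sigma_l\theta}$ to $f=\mathbf 1_V/|V|$, for which $\|f\|_p^q=|V|^{-\kappa}=|\cA|^{-\beta m}$. For independent uniform $X\in U$ and $Y\in V$, we obtain
\[
\E_X\big|\E_Ye^{\mathrm i\theta\langle X,Y\rangle}\big|^q\le|\cA|^{(1+\epsilon/2-\alpha-\beta)m}\le2^{-\epsilon m/2}.
\]
By Jensen's inequality, $|\E e^{\mathrm i\theta\langle X,Y\rangle}|\le2^{-\epsilon m\theta^2/(2C_0)}$.

Finally, the Fej\'er kernel $\theta_0^{-1}\int_{-\theta_0}^{\theta_0}(1-|\theta|/\theta_0)e^{\mathrm i\theta u}\,d\theta$ is nonnegative and equals one at $u=0$. Therefore
\[
\Pr(\langle X,Y\rangle=c)\le\frac1{\theta_0}\int_{-\theta_0}^{\theta_0}2^{-\epsilon m\theta^2/(2C_0)}\,d\theta=O(m^{-1/2}),
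\]
as required. \qed

\end{document}
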